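\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Fan-complete Ramsey numbers by one double count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chung and Lin proved that $r(K_p,K_1+nH)=(p-1)n|H|+1$ whenever $n\ge cp\,r(K_p,H)/|H|$, where $c\approx52.456$. We give a short self-contained proof with $c=3$. It rests on one observation: a maximal $K_p$-free graph that is not $(p-1)$-partite has a list of at most $3p-4$ vertices such that every vertex is non-adjacent to at least three entries. The shortest earlier proof we know, due to Zhang and Chen, quotes the Andr\'asfai--Erd\H{o}s--S\'os theorem. Ours quotes nothing, and yields that theorem too. By a separate argument we reprove the formula of Chung and Lin for $r(K_p(1,a_2,\dots,a_p),K_1+nH)$, in its full range and without the stability-supersaturation lemma.
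\end{abstract}

\section{Introduction}

The Ramsey number $r(G,F)$ of two graphs is the least $N$ for which the complement of every $G$-free graph of order $N$ contains $F$. If $F$ is connected, then a complete $(p-1)$-partite graph with parts of size $|F|-1$ has no $K_p$, and its complement has no $F$. This gives the bound of Chv\'atal and Harary \cite{ch},
\begin{align}\label{low}
r(K_p,F)\ge(p-1)(|F|-1)+1.
\end{align}
Following Burr and Erd\H{o}s \cite{be}, we call $F$ {\em $K_p$-good} when (\ref{low}) is an equality.

The generalized fan $K_1+nH$ consists of $n$ disjoint copies of $H$ and one further vertex joined to all their vertices. For $H=K_2$ it is the fan $F_n$. Li and Rousseau \cite{lr} showed that $K_1+nH$ is $K_p$-good for large $n$. The main theorem of Chung and Lin \cite[Theorem 1.1]{cl} says that $n\ge(3+3\sqrt2)^2p\ell/h$ suffices, where $h=|H|$ and $\ell=r(K_p,H)$. Their proof obtains a partition by degree majorization, optimizes it, estimates its part sizes and degrees, and twice applies a clique-counting lemma.

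Zhang and Chen \cite{zc} gave three further arguments, valid for $n\ge3p\ell/h$, for $n\ge2p\ell/h$, and for $n\ge\max\{(p+2)\ell/h,\ell-h\}$, respectively. The first is by far the shortest, but it leaves the structural work to the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{aes}: a $K_p$-free graph of order $N$ with minimum degree above $\frac{3p-7}{3p-4}N$ is $(p-1)$-partite. Quoting a recent theorem of Hou and Wang \cite{hw} instead gives a much wider range; see Section \ref{rem}.

Our aim is a proof that is short with nothing quoted. In Section \ref{pf-1} we prove the following.

\begin{theorem}\label{main}
Let $p\ge2$ and $n\ge1$, let $H$ be a graph of order $h$, and let $\ell=r(K_p,H)$. If $nh\ge(3p-4)(\ell-h)$, and in particular if $n\ge3p\ell/h$, then
\[
r(K_p,K_1+nH)=(p-1)nh+1.
\]
\end{theorem}

For $p=1$ both sides equal $1$, so this contains \cite[Theorem 1.1]{cl}. Since $r(K_p,K_2)=p$, it also gives the result for fans.

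\begin{corollary}
For $p\ge3$, the fan $F_n$ is $K_p$-good whenever $n\ge(3p-4)(p-2)/2$.
\end{corollary}

Like the first proof in \cite{zc}, ours finds either a $(p-1)$-coloring or a vertex with many non-neighbors. It starts from the configuration of three vertices and two cliques in Brandt's short proof \cite{br} of the Andr\'asfai--Erd\H{o}s--S\'os theorem (see also Reiher \cite{re}, and \cite{lrw} for a different proof). Brandt chooses the two cliques to overlap as much as possible, and combines degree counts with an exchange argument that would enlarge the overlap. The step that is new, as far as we know, is to add a third clique and count with repetitions. The overlap then plays no role and any configuration will do. The extremal choice and the exchange argument disappear, and a single double count remains.

\medskip
Chung and Lin also determined the Ramsey number of $K_1+nH$ against the complete $p$-partite graph $K_p(a_1,\dots,a_p)$ with $a_1=1$. We reprove this second result as well.

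\begin{theorem}[{Chung and Lin \cite[Theorem 1.3]{cl}}]\label{main-2}
Let $H$ be a graph of order $h$, let $p\ge2$, and let $G=K_p(a_1,\dots,a_p)$, where $1=a_1\le\dots\le a_{p-1}\le b$ and $a_2\le a_p$. Put $a=\sum_{i<p}a_i$ and $A=\prod_{i<p}a_i$, and suppose that
\[
0<\delta<\min\Big\{\frac1{400a^{h+2}p^4},\,(100a^pp^{14p})^{-A}\Big\},\qquad n\ge pb^2/\delta,\qquad a_p\le\delta n.
\]
Then $r(G,K_1+nH)=(p-1)\mu+1$, where
\[
\mu=\begin{cases}
nh+a_2-2&\text{if $nh+a_2-1$ and $a_2-1$ are both odd,}\\
nh+a_2-1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

As $a\le pb$ and $A\le b^p$, one can choose $\delta$ in terms of $h$, $p$ and $b$ alone. The proof in \cite{cl} relies on the stability-supersaturation lemma of Fox, He and Wigderson \cite{fhw}. Ours, in Sections \ref{lower} and \ref{pf-2}, reads the required partition off one clique chosen by averaging. These two sections are not needed for Theorem \ref{main}.

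\medskip
We write $\overline\Gamma$ for the complement of a graph $\Gamma$, $N(v)$ for the neighborhood of $v$, and $e(U)$ for the number of edges inside $U$. A $t$-clique is a set of $t$ pairwise adjacent vertices. We say that $x$ {\em misses} $y$ if $xy$ is not an edge of $\Gamma$. In particular, {\em every vertex misses itself}. A $K_p$-free graph is {\em maximal} if adding any edge creates a $K_p$.

\section{Proof of Theorem \ref{main}}\label{pf-1}

\begin{lemma}\label{list}
Let $\Gamma$ be a maximal $K_p$-free graph that is not $(p-1)$-partite. Then there is a list of at most $3p-4$ vertices, repetitions allowed, such that every vertex of $\Gamma$ misses at least three entries.
\end{lemma}
\begin{pf}
If missing were an equivalence relation, then $\Gamma$ would be complete multipartite, with at most $p-1$ parts. So it is not transitive: some vertex $v$ misses both ends of an edge $uw$. By maximality there are $(p-2)$-cliques
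\[
S\subseteq N(u)\cap N(v)\qquad\text{and}\qquad T\subseteq N(w)\cap N(v).
\]
Extend $\{u,w\}$ to a maximal clique $C$. List the vertices of $S$, then those of $T$, then those of $C$, and finally $v$. There are at most $2(p-2)+(p-1)+1=3p-4$ entries.

Let $x$ be any vertex. It misses a vertex of every maximal clique, and so of $C$ and of every $(p-1)$-clique. If $x$ misses a vertex of $S$ and a vertex of $T$, then $C$ supplies a third entry. Otherwise, by symmetry, $x$ is adjacent to all of $S$. Then the $(p-1)$-cliques $S\cup\{u\}$, $S\cup\{v\}$ and $T\cup\{w\}$ show that $x$ misses $u$, misses $v$, and misses $w$ or a vertex of $T$. These are three different entries.
\end{pf}

The other ingredient is the usual greedy packing, found in \cite{bes} and used in \cite{cl,zc}.

\begin{lemma}\label{greedy}
If a vertex $z$ of a $G$-free graph $\Gamma$ misses more than $(n-1)h+r(G,H)$ vertices, where $h=|H|$, then $\overline\Gamma$ contains $K_1+nH$.
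\end{lemma}
\begin{pf}
In $\overline\Gamma$ the vertex $z$ has at least $(n-1)h+r(G,H)$ neighbors, and any $r(G,H)$ of them contain a copy of $H$. So $n$ disjoint copies can be removed from them one at a time.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By (\ref{low}), it suffices to find $K_1+nH$ in the complement of any $K_p$-free graph $\Gamma$ of order $N=(p-1)nh+1$. Adding edges only shrinks the complement, so we may assume that $\Gamma$ is maximal. If $\Gamma$ is $(p-1)$-partite, then $\overline\Gamma$ contains $K_{nh+1}$ and we are done. Otherwise, count the pairs formed by a vertex and an entry that it misses in the list of Lemma \ref{list}. There are at least $3N$ pairs, so some entry misses at least
\[
\frac{3N}{3p-4}=nh+\frac{nh+3}{3p-4}>(n-1)h+\ell
\]
vertices. Now apply Lemma \ref{greedy}.
\end{pf}

\section{The lower bound in Theorem \ref{main-2}}\label{lower}

In this section and the next we assume the hypotheses of Theorem \ref{main-2} and put $k=p-1$. Note that $\mu\ge nh$, that $\mu(a_2-1)$ is even, and that $a_i\le\delta n$ for every $i$. As in \cite{cl}, the extremal graph is a join of regular triangle-free graphs.

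\begin{lemma}\label{const}
$r(G,K_1+nH)>k\mu$.
\end{lemma}
\begin{pf}
Choose a set of $a_2-1$ integers in the open interval $(\mu/3,2\mu/3)$ that is symmetric about $\mu/2$. This is possible because $a_2\le\delta\mu$ and $\mu(a_2-1)$ is even. Join two elements of $\mathbb Z_\mu$ when their difference lies in this set. The resulting graph $\Lambda$ is $(a_2-1)$-regular. It is triangle-free, since any sum of three chosen integers lies strictly between $\mu$ and $2\mu$. Let $\Gamma$ consist of $k$ disjoint copies of $\Lambda$ and all edges between different copies. Every degree in $\overline\Gamma$ is $\mu-a_2<nh$, so $\overline\Gamma$ has no $K_1+nH$.

Suppose that $\Gamma$ contains $G$, with classes $X_1,\dots,X_p$. Each copy of $\Lambda$ meets at most two classes. Form a multigraph on the $p$ classes, in which a copy meeting two classes gives an edge and a copy meeting just one gives a loop. It has fewer edges than vertices and no vertex of degree zero, so some component is a tree with at least two leaves. One leaf is a class $X_j$ with $j\ge2$. This class lies in a single copy of $\Lambda$, together with a vertex of another class. That vertex has degree at least $a_j\ge a_2$ in $\Lambda$, a contradiction.
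\end{pf}

\section{Proof of Theorem \ref{main-2}}\label{pf-2}

Let $\Gamma$ be a $G$-free graph of order $N=k\mu+1$. We first need a form of a theorem of Erd\H{o}s \cite{er}, and we include its standard proof by convexity.

\begin{lemma}\label{few}
If $p\ge3$, then $\Gamma$ has at most $\delta^{1/A}N^p$ ordered $p$-cliques.
\end{lemma}
\begin{pf}
Sample vertices uniformly and independently, in $p$ groups of sizes $c_1,\dots,c_p$. Let $\rho(c_1,\dots,c_p)$ be the probability that all pairs from different groups are adjacent. By conditioning on the other groups and applying Jensen's inequality, we see that raising $c_i$ from $1$ to $a_i$ replaces $\rho$ by at least $\rho^{a_i}$. Hence
\[
\rho(1,\dots,1)^A\le\rho(a_1,\dots,a_{p-1},1)\le\binom a2\frac1N+\frac{a_p}N\le\delta.
\]
The second inequality holds because the first $a$ samples contain a repetition with probability at most $\binom a2/N$, while a copy of $K_{p-1}(a_1,\dots,a_{p-1})$ has fewer than $a_p$ common neighbors. The third follows from $a^2\le k^2b^2\le k\delta n\le\delta N$ and $a_p\le\delta n\le\delta N/2$.
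\end{pf}

The next lemma is the case of \cite[Lemma 4.4]{cl} that we need. The sets $U_i$ in its proof are the ones Zhang and Chen \cite{zc} use for $K_p$-free graphs.

\begin{lemma}\label{part}
If $\overline\Gamma$ has no $K_1+nH$, then $V(\Gamma)$ has a partition into sets $W_1,\dots,W_k$, each inducing a graph of maximum degree less than $a_2$.
\end{lemma}
\begin{pf}
For $p=2$ take $W_1=V(\Gamma)$. Let $p\ge3$, so that $a\ge2$, and put $M=N/k$ and $s=M/(20a)$.

Splitting a graph into the neighbors and non-neighbors of one vertex shows that $g(i,j)=r(K_i+a_pK_1,K_j)$ satisfies the Erd\H{o}s--Szekeres recursion $g(i,j)\le g(i-1,j)+g(i,j-1)$. Since $g(0,j)\le a_p$ and $g(i,1)\le a_p$, we get
\[
r(G,H)\le g(a,h)\le a_p\binom{a+h-1}{a}=a_p\prod_{j=1}^{h-1}\Big(1+\frac aj\Big)\le a^h\delta n\le\frac sk.
\]
Likewise $a_i\le\delta n\le s$ for all $i$. By Lemma \ref{greedy},
\begin{align}\label{deg}
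\text{every vertex misses at most $M+s/k$ vertices.}
\end{align}
Thus any $k-1$ or fewer vertices have at least $M-s\ge N/(2k)$ common neighbors, and $\Gamma$ has at least $N^k/(2k)^k$ ordered $k$-cliques.

For such a clique $Q=(q_1,\dots,q_k)$, let $U_0$ be its common neighborhood. For $1\le i\le k$, let $U_i$ be the set of vertices that miss $q_i$ and no other vertex of $Q$. These sets are disjoint. Put
\[
f(Q)=N|U_0|+2e(U_1)+\dots+2e(U_k).
\]
A vertex of $U_0$ completes $Q$ to a $p$-clique, and an edge in $U_i$ completes $Q-q_i$ to a $p$-clique. As $q_i$ has at most $N$ possible values, each of the $p$ terms, summed over all $Q$, is at most $N$ times the number of ordered $p$-cliques. By Lemma \ref{few} we can therefore fix $Q$ with
\[
f(Q)\le p(2k)^k\delta^{1/A}N^2\le\frac{N^2}{400a^2k^2}=s^2.
\]
In particular $|U_0|\le s$. Since $U_0\cup U_i$ is the common neighborhood of $Q-q_i$, we have $|U_i|\ge M-2s$ for $1\le i\le k$.

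Let $V_i$ be the set of all vertices of $\Gamma$ with at most $2s$ neighbors in $U_i$. From $2e(U_i)\le s^2$ we get $|U_i\setminus V_i|\le s$. A vertex of $V_i$ misses at least $M-4s$ vertices of $U_i$, so by (\ref{deg}) it misses at most $5s$ vertices outside $U_i$. Now place each vertex $x$ in a set $W_i$, choosing $i\in\{1,\dots,k\}$ so that $x$ misses as many vertices of $U_i$ as possible.

\begin{claim}\label{star}
Every $x\in W_i$ has fewer than $a_2$ neighbors in $V_i$.
\end{claim}
\begin{pf}
Say $i=1$, and suppose that $x$ has $a_2$ neighbors in $V_1$. Take $x$ and these neighbors as the first two classes of $G$. For $j=2,\dots,k$ in turn, we choose $a_{j+1}$ vertices of $U_j\cap V_j$ adjacent to all vertices of the earlier classes. By (\ref{deg}) and the definition of $W_1$, the vertex $x$ misses at most $(M+s)/2$ vertices of $U_j$. The earlier classes have at most $a-1$ other vertices, all in $V_1\cup\dots\cup V_{j-1}$, and each misses at most $5s$ vertices of $U_j$. So the number of candidates is at least
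\[
(M-3s)-\frac{M+s}2-5(a-1)s\ge\frac M2-5as=\frac M4\ge a_{j+1}.
\]
The process thus produces a copy of $G$, a contradiction.
\end{pf}

By Claim \ref{star}, a vertex of $W_i$ has at most $a_2+|U_i\setminus V_i|\le2s$ neighbors in $U_i$. Hence $W_i\subseteq V_i$, and the same claim gives the lemma.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main-2}]
Lemma \ref{const} is the lower bound. For the upper bound, suppose that $\overline\Gamma$ has no $K_1+nH$. By Lemma \ref{part}, some set $W$ of exactly $\mu+1$ vertices induces a graph of maximum degree at most $a_2-1$. If $\mu=nh+a_2-2$, then $|W|$ and $a_2-1$ are both odd, so some degree in this graph is at most $a_2-2$. For either value of $\mu$, then, some $z\in W$ misses $nh$ other vertices of $W$.

We finish with the switching argument of Sauer and Spencer \cite{ss}. Split these $nh$ vertices into $n$ blocks of size $h$, with as few edges inside blocks as possible. Suppose that $x$ has a neighbor in its own block $P$. Among the $nh$ vertices, fewer than $a_2h$ lie in a block containing a neighbor of $x$, and fewer than $a_2h$ have a neighbor in $P$. As $2a_2\le n$, some vertex $y$ is of neither kind. Swapping $x$ and $y$ lowers the number of edges inside blocks, which is impossible. So all blocks are independent, and with $z$ they give $K_1+nK_h\supseteq K_1+nH$ in $\overline\Gamma$, a contradiction.
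\end{pf}

\section{Problems and remarks}\label{rem}

The count in Section \ref{pf-1} proves the Andr\'asfai--Erd\H{o}s--S\'os theorem with its sharp constant. Indeed, extend a $K_p$-free graph of order $N$ that is not $(p-1)$-partite to a maximal one. By Lemma \ref{list}, some vertex has degree at most $N-\frac{3N}{3p-4}=\frac{3p-7}{3p-4}N$.

Our contribution is the proof of Theorem \ref{main}, and we claim no new range of $n$. The range is the one given by the first argument of \cite{zc}, and a wider one is available by quotation. A preprint of Hou and Wang \cite{hw} shows that, for $p\ge3$, a $K_p$-free graph of order $N$ with minimum degree above $\frac{5p-11}{5p-5}N$ has an independent set of size at least $N/(p-1)$. For $N=(p-1)nh+1$, their theorem gives either $nh+1$ independent vertices or a vertex missing more than $6nh/5$ vertices. With Lemma \ref{greedy}, it therefore implies that $K_1+nH$ is $K_p$-good once $nh\ge5(\ell-h)$. For fans this reads $n\ge5(p-2)/2$, a linear bound of the kind asked for in \cite{cl}. All the difficulty of this deduction lies in the quoted theorem.

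\begin{problem}
Is there a self-contained argument, as short as that of Section \ref{pf-1}, showing that $F_n$ is $K_p$-good for $n\ge Cp$ with an absolute constant $C$?
\end{problem}

\end{document}
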